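\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\geh{\mathfrak{g}}
\newcommand\slh{\widehat{\mathfrak{sl}}}
\newcommand\glh{\widehat{\mathfrak{gl}}}
\newcommand\La{\Lambda}
\newcommand\la{\lambda}
\newcommand\ot{\otimes}
\newcommand\veps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\et[1]{\tilde e_{#1}}
\newcommand\ft[1]{\tilde f_{#1}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\Pa{\mathcal{P}}
\newcommand\Rc{\mathcal{R}}
\newcommand\Wg{\mathbb{W}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
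\DeclareMathOperator{\sh}{sh}

\begin{document}

\title{A Path Formula for Kac--Wakimoto Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac and Wakimoto expressed characters of integrable modules over affine Lie
superalgebras as quotients of alternating Appell sums by infinite products.
We give a cancellation-free formula for these characters in type
$\slh(m|n)$, $m>n$. It holds at every positive level and for every maximally
atypical integrable highest weight satisfying the Kac--Wakimoto condition.
In particular it covers all atypical irreducible integrable highest weight
modules of positive level over $\slh(m|1)$. At level $k$ the sum runs over
paths in tensor products of column crystals of $\slh_k$, restricted at level
$m-n$. We also obtain a level-rank duality for these modules.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Jimbo, Misra, Miwa and Okado \cite{JMMO}, later absorbed into
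the theory of perfect crystals \cite{KMN}, the character of an integrable
highest weight module over $\slh_m$ is a generating function of paths. This
removes all signs from the Weyl--Kac formula. For the superalgebra
$\slh(m|n)$ the Weyl--Kac formula is replaced by a formula of Kac and
Wakimoto \cite{KW1,KW2}, proved in the maximally atypical case by Gorelik
and Kac \cite{GK}. Its numerator is an alternating sum of Appell type, and
the positivity of the coefficients of the character cannot be seen from it.

Here we solve the problem of removing the signs from the Kac--Wakimoto
formula for $\slh(m|n)$, $m>n$, in the maximally atypical case.

Put $\ell=m-n$. Up to automorphisms, the modules of level $k$ in question
are indexed by the partitions $\kappa$ with at most $\ell$ rows and $k$
columns (Proposition \ref{prop:class}). We denote them by $L(\kappa)$. We
introduce integer arrays $G$, called patterns, each with a shape $\sh G$ and
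with a weight $w(G)$ whose coefficients are nonnegative (subsection
\ref{ssec:patterns}). Let $\Pa(\kappa',\sh G)$ be the set of paths of type
$A^{(1)}_{k-1}$, restricted at level $\ell$, which start at the conjugate
partition $\kappa'$ and whose steps are the columns of $\sh G$ (subsection
\ref{ssec:restricted}). Our result (Theorem \ref{th:main}) is
\begin{equation}\label{eq:intro}
\ch L(\kappa)=\sum_G\ \sum_{b\in\Pa(\kappa',\sh G)}
w(G)\,q^{D(b)+h(\mu)}\,\chi^k_{\mu^t}(x_1,\dots,x_\ell).
\end{equation}
In this formula $D(b)$ is the energy of $b$, $\mu$ is its endpoint, $h(\mu)$
is an explicit integer, and $\chi^k_{\mu^t}$ is a level $k$ character of
$\slh_\ell$, hence a sum over semi-infinite paths.

For $k=1$ positive formulas were derived from free fields in \cite{KW2}.
Gade \cite{Ga} compared a level one module over $U_q(\slh(2|1))$ with the
half-infinite configurations of a vertex model. Characters of $\slh(m|1)$ at
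all levels were determined, as alternating sums, in \cite{Se,GS}. Positive
combinatorial models exist for the polynomial representations of
$\mathfrak{gl}(m|n)$ \cite{BR} and for Fock and MacMahon modules over
quantum toroidal superalgebras \cite{BM}. We know of no cancellation-free
formula in the literature for $L(\kappa)$ with general $k$ and $\kappa$.

The first step of the proof is to extract a coefficient from the denominator
identity of the larger superalgebra $\slh(m+k|n)$. For $n=0$ this use of
complementary minors is a classical route to level-rank duality
\cite{JM,H}. It survives for $n>0$ because the Laurent expansion of the
relevant Appell function misses $k+\ell$ consecutive exponents. The outcome
is a formula for $\ch L(\kappa)$ as a multiplicity for $\slh_k$ in a Fock
space.

The difficulty is that this Fock space contains bosons and is not integrable
over $\slh_k$. The usual count of highest weight elements in a regular
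crystal is therefore unavailable. We split off $\ell$ species of fermions,
which carry the whole level, and expand the remaining factor positively in
$q$-Whittaker polynomials. For Lie algebras, expansions of characters in
these polynomials or in Hall--Littlewood polynomials appear in
\cite{CF,BW,KaL}. Each $q$-Whittaker polynomial is the graded character of a
finite affine crystal, and on that crystal the signs cancel as in the
bosonic formula of Schilling and Shimozono \cite{SS}.

Two limitations should be stated. We do not construct a crystal base for the
quantum affine superalgebra. For $n\ge2$ there are also integrable modules
that violate the Kac--Wakimoto condition, and we do not treat them.

Section \ref{sec:char} describes the modules and the known character
formulas. Paths and patterns are the subject of section \ref{sec:paths}.
Formula \eqref{eq:intro} is proved in section \ref{sec:main}. In section
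\ref{sec:dual} we realize $L(\kappa)$ on a space of singular vectors for
$\slh_k$.

\section{Characters}\label{sec:char}

\subsection{Notation}
Fix integers $m>n\ge1$ and $k\ge1$, and set
\[
\ell=m-n,\qquad N=k+\ell .
\]
We write $(u)_r=\prod_{i=0}^{r-1}(1-uq^i)$ and
$\theta(u)=(u)_\infty(q/u)_\infty$. The Gaussian binomial coefficient
$\qbin ab$ is zero unless $0\le b\le a$. The coefficient of $z^\la$ in $f$
is $[z^\la]f$. For an integer vector $\gamma$ let $|\gamma|=\sum_a\gamma_a$
and $\|\gamma\|^2=\sum_a\gamma_a^2$.

Let $\geh$ be the affine Lie superalgebra $\slh(m|n)$ with derivation, to
which we adjoin the identity matrix as a central element. Its weights are
combinations of $\epsilon_1,\dots,\epsilon_m$, $\eta_1,\dots,\eta_n$,
$\La_0$ and $\delta$. The nonzero scalar products among these are
\[
(\epsilon_i,\epsilon_i)=1,\qquad(\eta_j,\eta_j)=-1,\qquad(\La_0,\delta)=1.
\]
Set $x_i=e^{\epsilon_i}$, $y_j=e^{\eta_j}$ and $q=e^{-\delta}$. Powers of
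$e^{\La_0}$ are omitted from characters.

We call $\epsilon_i+r\delta$ an even letter and $\eta_j+r\delta$ an odd
letter ($r\in\Z$). Arrange the letters in a sequence $(\omega_p)_{p\in\Z}$
with $\omega_{p+m+n}=\omega_p-\delta$, one period of which is
\begin{equation}\label{eq:order}
\epsilon_1,\dots,\epsilon_\ell,\ \eta_1,\epsilon_{\ell+1},\
\eta_2,\epsilon_{\ell+2},\ \dots,\ \eta_n,\epsilon_m .
\end{equation}
The roots $\omega_p-\omega_{p+1}$ form the standard base. An odd reflection
exchanges, periodically, two adjacent letters of opposite parity. A
\emph{base} is any set of simple roots obtained from the standard one by odd
reflections. Under the reflection in an odd simple root $\alpha$, the
highest weight $\La$ of an irreducible module is unchanged if
$(\La,\alpha)=0$ and becomes $\La-\alpha$ otherwise. In the second case
$\La+\rho$ is unchanged. For the standard base we take
\[
\rho=\ell\La_0+\sum_{i=1}^\ell(\ell-i)\epsilon_i .
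\]

\subsection{The modules $L(\kappa)$}
A module is \emph{integrable} if the real root vectors of $\slh_m$ and the
root vectors of $\mathfrak{sl}_n$ act locally nilpotently \cite{KW2}.

\begin{definition}
A \emph{Kac--Wakimoto module} is an irreducible integrable highest weight
module such that, for some base, the highest weight is orthogonal to $n$
mutually orthogonal odd simple roots.
\end{definition}

Thus the term includes maximal atypicality. For a partition $\kappa$ with at
most $\ell$ parts and $\kappa_1\le k$, let $L(\kappa)$ be the irreducible
module with highest weight
\[
\La_\kappa=k\La_0+\kappa_1\epsilon_1+\dots+\kappa_\ell\epsilon_\ell
\]
for the standard base. This weight is orthogonal to the roots
$\beta_j=\eta_j-\epsilon_{\ell+j}$. Each simple root of $\slh_m$ or of
$\mathfrak{sl}_n$ can be made simple in $\geh$ by reflections in some of the
$\beta_j$, and its coroot takes a value in $\Z_{\ge0}$ on $\La_\kappa$. So
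$L(\kappa)$ is a Kac--Wakimoto module. The converse is the following. For
the finite-dimensional situation compare \cite{CHR}, and for $n=1$ compare
\cite{Se,GS}.

\begin{prop}\label{prop:class}
\mbox{}
\begin{enumerate}
\item Every Kac--Wakimoto module of level $k$ is obtained from some
$L(\kappa)$ by an automorphism of $\geh$ and a one-dimensional twist. The
characters differ by a monomial substitution and a monomial factor.
\item If $n=1$, every atypical irreducible integrable highest weight module
is a Kac--Wakimoto module.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\La$ be the highest weight for a base as in the definition. Call
$(\La,\omega)$ the value of the letter $\omega$. Every odd letter has an
adjacent even partner of the same value, and these pairs are disjoint.
Exchanging partners does not change $\La$. By such exchanges any two
successive even letters can be made adjacent. Integrability then shows that
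the values of the even letters decrease weakly, by integer steps. In
particular $(\La,\eta_j)\ge(\La,\eta_{j+1})$ for $j<n$.

Move $\eta_j$ to the right by odd reflections until it is adjacent to
$\eta_{j+1}$. At each step its value stays the same or increases by one,
while the value of $\eta_{j+1}$ is unchanged. At the end
$\eta_j-\eta_{j+1}$ is a simple root of square length $-2$. By integrability
the value of $\eta_j$ is then at most that of $\eta_{j+1}$. So the two
values were equal from the start.

Hence, in the original base, all letters from the pair of $\eta_1$ to the
pair of $\eta_n$ have the same value. Odd reflections within this stretch do
not change $\La$. We use them to make the stretch end with $n$ consecutive
pairs of the form (odd, even). The period ending there has the parities of
\eqref{eq:order}. Conjugation by a monomial matrix over the ring of Laurent
polynomials identifies it with \eqref{eq:order}. After this identification,
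$\La$ and $\La_\kappa$ have the same scalar products with all simple roots,
where $\kappa_i=(\La,\epsilon_i-\epsilon_m)$. We have $\kappa_1\le k$
because $\epsilon_m+\delta$ precedes $\epsilon_1$.

(2) Atypicality means that $(\La+\rho,\eta_1-\omega)=0$ for some even letter
$\omega$. Move $\eta_1$ towards a nearest such letter. These reflections
preserve $\La+\rho$, and they make $\pm(\eta_1-\omega)$ simple. It remains
to note that $\rho$ is orthogonal to every odd simple root.
\end{proof}

\subsection{The Kac--Wakimoto formula}
The Weyl denominator of $\geh$, multiplied by $e^\rho$, is
\begin{equation}\label{eq:den}
\Rc_{m|n}(x;y)=y_1\cdots y_n\,(q)_\infty^{m+n-1}\,
\frac{\prod_{i<i'}x_i\,\theta(x_{i'}/x_i)\
      \prod_{j<j'}y_j\,\theta(y_{j'}/y_j)}
     {\prod_{i,j}x_i\,\theta(-y_j/x_i)} .
\end{equation}
Let $W^\sharp$ be the Weyl group of $\slh_m$. In the next theorem $k=0$ is
allowed, in which case $\kappa=\emptyset$ and $\ch L(\kappa)=1$.

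\begin{theorem}[\cite{Go} for $k=0$, \cite{GK} in general]\label{th:KW}
\[
\Rc_{m|n}\,\ch L(\kappa)=\sum_{w\in W^\sharp}\sgn(w)\,
w\Bigl(\frac{e^{\La_\kappa+\rho}}{\prod_{j=1}^n(1+e^{-\beta_j})}\Bigr).
\]
\end{theorem}

We read this as an identity in $\Q(x,y)[[q]]$ and write it as a determinant.
With an auxiliary variable $s$, and for $0\le c<N$, put
\begin{equation}\label{eq:appell}
\vartheta_c(u)=\sum_{r\in\Z}s^rq^{N\binom r2+cr}u^{Nr+c},\qquad
A(u,y)=\sum_{r\in\Z}\frac{s^rq^{N\binom r2}u^{Nr}}{1+q^ru/y}.
\end{equation}
The group $W^\sharp$ is the semidirect product of $S_m$ and the translations
by $\sum_ir_i\epsilon_i$ with $\sum_ir_i=0$. Such a translation multiplies
an exponential $x^a$ of level $N$ by
$\prod_ix_i^{Nr_i}q^{N\binom{r_i}2+a_ir_i}$. It sends $e^{-\beta_j}$ to
$q^{r_{\ell+j}}x_{\ell+j}/y_j$. With $a_i=\kappa_i+\ell-i$, Theorem
\ref{th:KW} therefore becomes
\begin{equation}\label{eq:KWdet}
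\Rc_{m|n}\,\ch L(\kappa)=[s^0]\det\bigl(
\vartheta_{a_1}(x_i),\dots,\vartheta_{a_\ell}(x_i),
A(x_i,y_1),\dots,A(x_i,y_n)\bigr)_{1\le i\le m},
\end{equation}
where the $i$-th row of the matrix is displayed.

\subsection{Characters of $\slh_r$}
For $r,c\ge1$ let
\[
P_{r,c}=\{\mu\in\Z^r\mid\mu_1\ge\dots\ge\mu_r\ge\mu_1-c\},\qquad
\rho_r=(r-1,\dots,1,0).
\]
Let $W_{r,c}$ be the group acting on $\Z^r$ that is generated by $S_r$ and
the translations by $(r+c)\nu$ with $|\nu|=0$. Put
$R_r(z)=(q)_\infty^{r-1}\prod_{1\le a<b\le r}\theta(z_b/z_a)$. The level $c$
character of $\slh_r$ with highest weight $\mu\in P_{r,c}$, normalized to be
homogeneous with leading term $z^\mu$, is given by
\begin{equation}\label{eq:WK}
R_r(z)\,\chi^c_\mu(z)=\sum_{w\in W_{r,c}}\sgn(w)\,
q^{\frac{\|w(\mu+\rho_r)\|^2-\|\mu+\rho_r\|^2}{2(r+c)}}
z^{w(\mu+\rho_r)-\rho_r}.
\end{equation}
For $r=1$ it is $z^\mu$. For $r\ge2$ it is a generating function of
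semi-infinite paths \cite{JMMO,KMN}.

Given $\mu\in P_{k,\ell}$, set $n_{ai}=\lceil(\mu_a-i+1)/\ell\rceil$ for
$1\le a\le k$ and $1\le i\le\ell$. Define
\[
\mu^t_i=\sum_an_{ai},\qquad h(\mu)=\sum_{a,i}\binom{n_{ai}}2 .
\]
The map $\mu\mapsto\mu^t$ is a bijection $P_{k,\ell}\to P_{\ell,k}$ which
extends conjugation of partitions in a rectangle. We need the character form
of I.~Frenkel's level-rank duality.

\begin{theorem}[\cite{F,H}]\label{th:Frenkel}
\[
(q)_\infty\prod_{a=1}^k\prod_{i=1}^\ell\theta(-z_ax_i)
=\sum_{\mu\in P_{k,\ell}}q^{h(\mu)}\chi^\ell_\mu(z_1,\dots,z_k)\,
\chi^k_{\mu^t}(x_1,\dots,x_\ell).
\]
\end{theorem}

The highest vector of the summand indexed by $\mu$ is the state in which the
fermion $(a,i)$ has its lowest energy among states of charge $n_{ai}$.

\section{Paths}\label{sec:paths}

\subsection{Energy function}
A \emph{signature} is a weakly decreasing $\gamma\in\Z^k$. Put
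\[
\gamma^*=(-\gamma_k,\dots,-\gamma_1),\qquad
(q)_\gamma=\prod_{a<k}(q)_{\gamma_a-\gamma_{a+1}}.
\]
Let $W_\gamma(z)$ be the $q$-Whittaker polynomial in $z_1,\dots,z_k$. For a
partition it is the Macdonald polynomial $P_\gamma(z;q,0)$, and in general
it is defined by $W_{\gamma+(1^k)}=z_1\cdots z_kW_\gamma$. One has
$W_\gamma(z^{-1})=W_{\gamma^*}(z)$.

For $1\le r<k$, the column crystal $B^r$ of type $A^{(1)}_{k-1}$ consists of
the $r$-element subsets of $\{1,\dots,k\}$. The weight of a subset is its
indicator vector. When possible, $\ft i$ replaces $i$ by $i+1$ modulo $k$.
Let $r_1\ge\dots\ge r_L$ be the column lengths of the partition
$\gamma-\gamma_k(1^k)$. Set
\[
B_\gamma=B^{r_1}\ot\dots\ot B^{r_L},\qquad
\wt(b_1\ot\dots\ot b_L)=\gamma_k(1^k)+\sum_j\wt b_j.
\]
If $L=0$, then $B_\gamma$ has one element. We use Kashiwara's convention:
$\et i$ acts on the left factor of $b\ot b'$ exactly when
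$\vphi_i(b)\ge\veps_i(b')$, and $\ft i$ does so exactly when
$\vphi_i(b)>\veps_i(b')$.

There is a unique crystal isomorphism
$\sigma:B^r\ot B^{r'}\to B^{r'}\ot B^r$. The local energy $H$ on
$B^r\ot B^{r'}$ is constant on classical components, vanishes at
$\{1,\dots,r\}\ot\{1,\dots,r'\}$, and satisfies
\begin{equation}\label{eq:H}
\begin{split}
H(\et0b)-H(b)={}&[\et0\text{ acts on the right factor of }b]\\
&-[\et0\text{ acts on the left factor of }\sigma(b)],
\end{split}
\end{equation}
where a bracket is $1$ if its statement holds and $0$ otherwise
\cite{KMN,NY}. For $b\in B_\gamma$, let $b_j^{(i)}$ be the factor in
position $i$ after the $j$-th factor has been moved there by the maps
$\sigma$. Define
\[
D(b)=\sum_{1\le i<j\le L}H\bigl(b_i\ot b_j^{(i+1)}\bigr).
\]
This function is constant on classical components.

\begin{theorem}[\cite{NY,Sa}, see also \cite{LS}]\label{th:NY}
$W_\gamma(z)=\sum_{b\in B_\gamma}q^{D(b)}z^{\wt b}$.
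\end{theorem}

In particular $D\ge0$. The next property is standard. We include its proof
because our choice of signs and of direction matters.

\begin{lemma}\label{lem:D}
If $\veps_0(b)\ge2$, then $D(\et0b)=D(b)+1$.
\end{lemma}

\begin{proof}
Fix $j$ and sum \eqref{eq:H} over $i<j$. The sum telescopes to
\[
[\et0\text{ acts on }b_j]-[\et0\text{ acts on }b_j^{(1)}],
\]
where the second bracket refers to the reordered tensor product. Each factor
has $\veps_0\le1$. So $\et0$ does not act on the leftmost factor of an
element with $\veps_0\ge2$, and the second bracket vanishes. Now sum over
$j$.
\end{proof}

\subsection{Restricted paths}\label{ssec:restricted}
For $\la\in P_{k,\ell}$ and a signature $\gamma$ set
\[
\Pa(\la,\gamma)=\{b\in B_\gamma\mid
\la+\wt b_1+\dots+\wt b_j\in P_{k,\ell}\text{ for }1\le j\le L\}.
\]
The \emph{endpoint} of $b\in\Pa(\la,\gamma)$ is $\la+\wt b\in P_{k,\ell}$.
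The following is a form of the bosonic formula of \cite{SS}.

\begin{prop}\label{prop:bosonic}
For $\la,\mu\in P_{k,\ell}$,
\[
[z^\la]\,R_k(z)\,\chi^\ell_\mu(z)\,W_\gamma(z^{-1})
=\sum_{\substack{b\in\Pa(\la,\gamma)\\ \la+\wt b=\mu}}q^{D(b)} .
\]
\end{prop}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. Put $\xi(b)=\la+\rho_k+\wt b$. By
\eqref{eq:WK} and Theorem \ref{th:NY}, the left side is
\begin{equation}\label{eq:signed}
\sum_{(w,b)}\sgn(w)\,
q^{D(b)+(\|\xi(b)\|^2-\|\mu+\rho_k\|^2)/2N},
\end{equation}
summed over all pairs with $\xi(b)=w(\mu+\rho_k)$.

Let $p_i(\xi)=\xi_i-\xi_{i+1}$ for $1\le i<k$ and
$p_0(\xi)=N-\xi_1+\xi_k$. Let $s_i\in W_{k,\ell}$ be the reflection in the
hyperplane $p_i=0$. Then $P_{k,\ell}+\rho_k$ is the set of lattice points at
which every $p_i$ is positive, and
\begin{equation}\label{eq:norm}
\|s_i\xi\|^2=\|\xi\|^2+2N\delta_{i0}\,p_0(\xi).
\end{equation}
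If $b\in\Pa(\la,\gamma)$, then $\xi(b)$ lies in this open alcove, and so
$w=1$. These pairs give the right side.

Suppose that $b\notin\Pa(\la,\gamma)$. Let $j$ be the first index for which
some $p_i$ is not positive at $\la+\rho_k+\wt b_1+\dots+\wt b_j$, and let
$i$ be the least such label. A step changes $p_i$ by at most one, so $p_i$
vanishes at this point. Write $b=b'\ot b''$ with $b'=b_1\ot\dots\ot b_j$.
The tensor product rule gives
\[
\vphi_i(b')=0,\qquad\veps_i(b')=p_i(\la+\rho_k)\ge1,\qquad
\vphi_i(b'')-\veps_i(b'')=p_i(\xi(b)).
\]
Put $p=p_i(\xi(b))$ and $\tilde b=b'\ot\ft i^{\,p}b''$, where
$\ft i^{\,p}$ means $\et i^{\,-p}$ if $p<0$. Then $\tilde b=\ft i^{\,p}b$
and $\xi(\tilde b)=s_i\xi(b)$. Since $b'$ is unchanged, the map
$(w,b)\mapsto(s_iw,\tilde b)$ is a sign-reversing involution.

For $i\ne0$ it clearly preserves the exponent in \eqref{eq:signed}. For
$i=0$, each arrow between $b$ and $\tilde b$ is an application of $\et0$ to
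an element with $\veps_0\ge\veps_0(b')+1\ge2$. Hence
$D(\tilde b)=D(b)-p$ by Lemma \ref{lem:D}, and the exponent is preserved by
\eqref{eq:norm}. So all these pairs cancel.
\end{proof}

\subsection{Patterns}\label{ssec:patterns}
For signatures $\alpha$ and $\beta$ write $\alpha\subset\beta$ if
$d_a=\beta_a-\alpha_a\ge0$ for all $a$. In this case put
\[
f(\beta/\alpha)=\frac{q^{\sum_a\binom{d_a}2}}{(q)_{d_k}}
\prod_{a<k}\qbin{\beta_a-\alpha_{a+1}}{d_a},\qquad
g(\beta/\alpha)=\frac1{(q)_{d_k}}
\prod_{a<k}\qbin{\beta_a-\beta_{a+1}}{d_a}.
\]
Set $\Wg_\gamma=W_\gamma/(q)_\gamma$. With this normalization both of the
following Pieri rules are positive.

\begin{lemma}\label{lem:pieri}
\begin{align*}
\Wg_\alpha(z)\prod_{a=1}^k(-vz_a)_\infty
&=\sum_{\beta\supset\alpha}v^{|\beta|-|\alpha|}f(\beta/\alpha)\,\Wg_\beta(z),\\
\Wg_\alpha(z)\prod_{a=1}^k\frac1{(vz_a)_\infty}
&=\sum_{\beta\supset\alpha}v^{|\beta|-|\alpha|}g(\beta/\alpha)\,\Wg_\beta(z).
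\end{align*}
\end{lemma}

\begin{proof}
After multiplying by a power of $z_1\cdots z_k$ we may assume that $\alpha$
is a partition. Let $P_\nu$ be the Hall--Littlewood symmetric function with
parameter $q$. By \cite{KL} and \cite[III (3.2)]{M},
\begin{align*}
h_rP_{\alpha'}&=\sum_\beta q^{\sum_a\binom{d_a}2}
\prod_{a\ge1}\qbin{\beta_a-\alpha_{a+1}}{d_a}P_{\beta'},\\
e_rP_{\alpha'}&=\sum_\beta
\prod_{a\ge1}\qbin{\beta_a-\beta_{a+1}}{d_a}P_{\beta'},
\end{align*}
summed over partitions $\beta\supset\alpha$ with $|\beta|=|\alpha|+r$.

Apply the homomorphism which sends the $r$-th power sum to
$(-1)^{r-1}\sum_az_a^r/(1-q^r)$. It maps $\sum_rh_rv^r$ to
$\prod_a(-vz_a)_\infty$ and $\sum_re_rv^r$ to $\prod_a1/(vz_a)_\infty$. By
Macdonald duality \cite[VI (5.1)]{M}, it maps $P_{\beta'}$ to
$\Wg_\beta/(q)_{\beta_k}$ if $\beta$ has at most $k$ parts, and to zero
otherwise. In both rules the factor with $a=k$ is now
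$\qbin{\beta_k}{d_k}$. The lemma follows from
$\qbin{\beta_k}{d_k}(q)_{\alpha_k}/(q)_{\beta_k}=1/(q)_{d_k}$.
\end{proof}

For $1\le j\le n$ put $(v_j,\phi_j)=(x_{\ell+j},f)$ and
$(v_{n+j},\phi_{n+j})=(y_j,g)$.

\begin{definition}
A \emph{pattern} $G$ is a pair of chains of signatures
\[
0=\alpha^0\subset\alpha^1\subset\dots\subset\alpha^{2n},\qquad
(\alpha^{2n})^*=\beta^0\subset\beta^1\subset\dots\subset\beta^{2n}.
\]
Its \emph{shape} is $\sh G=(\beta^{2n})^*$, and its \emph{weight} is
\[
w(G)=\frac1{(q)_{\sh G}}\prod_{r=1}^{2n}
\Bigl(\frac q{v_r}\Bigr)^{|\alpha^r|-|\alpha^{r-1}|}
v_r^{|\beta^r|-|\beta^{r-1}|}\,
\phi_r(\alpha^r/\alpha^{r-1})\,\phi_r(\beta^r/\beta^{r-1}).
\]
\end{definition}

Apart from a monomial, $w(G)$ is a product of Gaussian binomial coefficients
and factors $1/(q)_d$. It is thus the generating function of tuples of
partitions, each confined to a rectangle or to a bounded number of rows.

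\begin{prop}\label{prop:expand}
Let $1/\theta(z_ay_j)$ be expanded in nonnegative powers of $z_ay_j$ and
$q/(z_ay_j)$. Then
\[
\prod_{a=1}^k\prod_{j=1}^n\frac{\theta(-z_ax_{\ell+j})}{\theta(z_ay_j)}
=\sum_Gw(G)\,W_{\sh G}(z^{-1}).
\]
\end{prop}

\begin{proof}
Start with $1=\Wg_0(z^{-1})$. Multiply successively by the factors
$\prod_a(-q/(z_ax_{\ell+j}))_\infty$ and $\prod_a1/(q/(z_ay_j))_\infty$. By
Lemma \ref{lem:pieri} in the variables $z^{-1}$, this produces the first
chain and the polynomial $\Wg_{\alpha^{2n}}(z^{-1})=\Wg_{\beta^0}(z)$.
Multiplication by the factors $\prod_a(-z_ax_{\ell+j})_\infty$ and
$\prod_a1/(z_ay_j)_\infty$ then produces the second chain and the polynomial
$\Wg_{\beta^{2n}}(z)=\Wg_{\sh G}(z^{-1})$.
\end{proof}

In all these series the coefficient of a fixed power of $q$ has total
$z$-degree bounded below, and it has finitely many terms in each degree. The
products formed above and in the next section are therefore well defined.

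\section{Character formula}\label{sec:main}

Fix $\kappa$ as in section \ref{sec:char}. Its conjugate $\la=\kappa'$
belongs to $P_{k,\ell}$.

\subsection{A constant term}
With the expansion used in Proposition \ref{prop:expand}, set
\[
F(z)=\prod_{a=1}^k
\frac{\prod_{i=1}^m\theta(-z_ax_i)}{\prod_{j=1}^n\theta(z_ay_j)} .
\]

\begin{lemma}\label{lem:gap}
Expand $A(u,y)$ in powers of $q$, and each coefficient in powers of $y/u$.
For $0\le c,c'<N$ one has
\[
[u^c]A(u,y)=0,\qquad[u^c]\vartheta_{c'}(u)=\delta_{cc'}.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, the $r$-th term of $A(u,y)$ is a multiple of
$u^{Nr}\sum_{p\ge0}(-q^ru/y)^p$. Its exponents of $u$ are at least $N$. For
$r\le0$ it is a multiple of $u^{Nr}\sum_{p\ge1}(-q^{-r}y/u)^p$, whose
exponents of $u$ are negative. In $\vartheta_{c'}(u)$, only the term $r=0$
has an exponent between $0$ and $N-1$.
\end{proof}

\begin{prop}\label{prop:CT}
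$\ch L(\kappa)=(q)_\infty\,[z^\la]\,R_k(z)F(z)$.
\end{prop}

\begin{proof}
Apply \eqref{eq:KWdet} to the trivial module over $\slh(m+k|n)$, with even
variables $u_1,\dots,u_k,x_1,\dots,x_m$. The integer $N$ is the same for
this module as for $L(\kappa)$. We obtain
\begin{equation}\label{eq:big}
\Rc_{m+k|n}(u,x;y)=[s^0]\det\bigl(\vartheta_{N-1}(v),\dots,\vartheta_0(v),
A(v,y_1),\dots,A(v,y_n)\bigr),
\end{equation}
with one row for each $v=u_1,\dots,u_k,x_1,\dots,x_m$. Substitute
$u_a=-1/z_{k+1-a}$. By \eqref{eq:den}, the left side equals
\begin{equation}\label{eq:factor}
\Rc_{m|n}(x;y)\,(q)_\infty\,R_k(z)F(z)\prod_{a=1}^ku_a^{N-a}.
\end{equation}
Expand the coefficient of each power of $q$ in powers of the $y_j/u_a$. This
is the expansion used both for $F$ and in Lemma \ref{lem:gap}.

We extract the coefficient of $\prod_au_a^{c_a}$, where
$c_a=N-a-\la_{k+1-a}$. In \eqref{eq:factor} it is
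\[
(-1)^{|\la|}\,\Rc_{m|n}(x;y)\,(q)_\infty\,[z^\la]R_k(z)F(z).
\]
By \cite[I (1.7)]{M}, the numbers $c_1>\dots>c_k$ and the numbers
$\kappa_i+\ell-i$ together exhaust $\{0,\dots,N-1\}$. By Lemma
\ref{lem:gap}, the extraction turns the $a$-th row in \eqref{eq:big}, for
$a\le k$, into the unit vector with its entry in column
$N-c_a=a+\la_{k+1-a}$. Laplace expansion along these $k$ rows gives
$(-1)^{|\la|}$ times the determinant in \eqref{eq:KWdet}. Comparing the two
sides and cancelling $\Rc_{m|n}$ proves the claim.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{th:main}
Let $m>n\ge1$ and $k\ge1$, and let $\kappa$ be a partition with at most
$\ell=m-n$ rows and $k$ columns. Then
\[
\ch L(\kappa)=\sum_G\ \sum_{b\in\Pa(\kappa',\sh G)}
w(G)\,q^{D(b)+h(\mu)}\,\chi^k_{\mu^t}(x_1,\dots,x_\ell),
\]
where $G$ runs over all patterns and $\mu=\kappa'+\wt b$. Every summand has
nonnegative integer coefficients, and only finitely many summands contribute
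to each power of $q$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:Frenkel} to the factors of $F$ that involve
$x_1,\dots,x_\ell$, and Proposition \ref{prop:expand} to the others. This
gives
\[
(q)_\infty F(z)=\sum_{\mu\in P_{k,\ell}}\sum_G
q^{h(\mu)}\chi^k_{\mu^t}(x_1,\dots,x_\ell)\,w(G)\,
\chi^\ell_\mu(z)\,W_{\sh G}(z^{-1}).
\]
Multiply by $R_k(z)$ and take the coefficient of $z^\la$. The left side
becomes $\ch L(\kappa)$ by Proposition \ref{prop:CT}. The right side becomes
the stated sum by Proposition \ref{prop:bosonic}.

Each summand is divisible by $q^{|\alpha^{2n}|+h(\mu)}$. A bound on this
exponent leaves finitely many choices for $\mu$ and for the first chain of
$G$. Since $|\beta^{2n}|=|\la|-|\mu|$, it also leaves finitely many choices
for the second chain, and hence for $b$.
\end{proof}

\begin{remark}\mbox{}
\begin{enumerate}
\item A weight multiplicity of $L(\kappa)$ is thus the number of quadruples
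of that weight consisting of a pattern, a tuple of partitions, a restricted
path for $\slh_k$ and a semi-infinite path for $\slh_\ell$. The last is
absent if $\ell=1$. By Proposition \ref{prop:class} the same holds for every
Kac--Wakimoto module of positive level.
\item The terms with a fixed endpoint $\mu$ add up to $\chi^k_{\mu^t}$ times
a branching function for the subalgebra $\slh_\ell\subset\slh(m|n)$. So the
theorem also gives these branching functions without cancellation.
\item If $m=n+1$, the set $P_{k,1}$ has exactly one element of each size.
Then $\Pa(\kappa',\sh G)$ consists of a single path, and the formula is a
sum over patterns alone.
\end{enumerate}
\end{remark}

\begin{example}
Take $\slh(2|1)$, $k=2$ and $\kappa=\emptyset$. Then
$\chi^2_{\mu^t}=x_1^{|\mu|}$ and $h(\mu)=\binom{\mu_1}2+\binom{\mu_2}2$. The
zero pattern contributes $1$. The contributions to the coefficient of $q$
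are as follows.
\[
\begin{array}{c|c|c|c}
\alpha^2&\sh G&\mu&\text{contribution}\\ \hline
(0,0)&(0,-1)&(0,-1)&(x_2+y_1)\,x_1^{-1}\\
(1,0)&(1,0)&(1,0)&(x_2^{-1}+y_1^{-1})\,x_1\\
(1,0)&(0,0)&(0,0)&(x_2^{-1}+y_1^{-1})(x_2+y_1)
\end{array}
\]
The patterns with $\alpha^2=(1,0)$ and shape $(1,-1)$ do not contribute at
this order, because their path $\{1\}\ot\{2\}$ has energy $1$. The three
rows add up to the character of the adjoint representation of
$\mathfrak{sl}(2|1)$, as they must.
\end{example}

\section{Level-rank duality}\label{sec:dual}

Proposition \ref{prop:CT} has a module version. Let $\mathcal F$ be the Fock
space of $km$ pairs of charged free fermions and $kn$ pairs of charged free
bosons. It is a level one module over $\glh(km|kn)$ \cite{KW2}. By
restriction it carries commuting actions of $\slh_k$ at level $\ell$ and of
$\glh(m|n)$ at level $k$, and its character is $F(z)$. Let $E_\la$ be the
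space of vectors in $\mathcal F$ that have $\mathfrak{gl}_k$-weight $\la$
and are annihilated by the positive root vectors of $\slh_k$. Let $\pi$ be
the Fock module, with character $1/(q)_\infty$, over the Heisenberg algebra
formed by the nonzero modes of the identity matrix of $\mathfrak{gl}(m|n)$.
For $\la=0$ the space $E_\la$ is the charge zero part of a coset vertex
algebra of the kind studied by Linshaw and Song \cite{LiS}.

\begin{theorem}
For every partition $\kappa$ with at most $\ell$ rows and $k$ columns, the
$\glh(m|n)$-module $E_{\kappa'}$ is irreducible and isomorphic to
$L(\kappa)\ot\pi$.
\end{theorem}

\begin{proof}
We claim that $\ch E_\la=[z^\la]R_k(z)F(z)$ for $\la\in P_{k,\ell}$. For
$k=1$ this is clear, so let $k\ge2$. A weight space $M$ of $\mathcal F$ for
the diagonal matrices of $\mathfrak{gl}(m|n)$ has finite-dimensional energy
spaces, with energies bounded below. It therefore belongs to the category
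$\mathcal O$ for $\slh_k$.

Let $\hat\la$ be an affine weight of level $\ell$ with finite part $\la$. It
is dominant integral, so its linkage class is its shifted Weyl group orbit,
in which it is the highest weight. By the block decomposition of \cite{DGK},
the singular vectors of weight $\hat\la$ in $M$ form the whole
$\hat\la$-weight space of the corresponding block. The character of each
block is a combination of Verma characters from its own linkage class. So
the dimension of that weight space is the coefficient of $e^{\hat\la}$ in
$R_k\ch M$. Summing over $M$ and $\hat\la$ proves the claim.

By Proposition \ref{prop:CT}, $E_{\kappa'}$ has the same character as the
irreducible highest weight module $L(\kappa)\ot\pi$. Its vector of weight
$\La_\kappa$ generates a submodule with this irreducible quotient. Equality
of characters now forces $E_{\kappa'}\simeq L(\kappa)\ot\pi$.
\end{proof}

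\begin{thebibliography}{JMMO}

\bibitem[BW]{BW} N.~Bartlett and S.~O.~Warnaar,
\emph{Hall--Littlewood polynomials and characters of affine Lie algebras},
Adv. Math. \textbf{285} (2015).

\bibitem[BR]{BR} A.~Berele and A.~Regev,
\emph{Hook Young diagrams with applications to combinatorics and to
representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987).

\bibitem[BM]{BM} L.~Bezerra and E.~Mukhin,
\emph{Representations of quantum toroidal superalgebras and plane
$\mathbf s$-partitions}, preprint (2021).

\bibitem[CF]{CF} I.~Cherednik and B.~Feigin,
\emph{Rogers--Ramanujan type identities and Nil-DAHA},
Adv. Math. \textbf{248} (2013).

\bibitem[CHR]{CHR} M.~Chmutov, C.~Hoyt and S.~Reif,
\emph{Kac--Wakimoto character formula for the general linear Lie
superalgebra}, Algebra Number Theory \textbf{9} (2015).

\bibitem[DGK]{DGK} V.~V.~Deodhar, O.~Gabber and V.~G.~Kac,
\emph{Structure of some categories of representations of
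infinite-dimensional Lie algebras}, Adv. Math. \textbf{45} (1982).

\bibitem[F]{F} I.~B.~Frenkel,
\emph{Representations of affine Lie algebras, Hecke modular forms and
Korteweg--de Vries type equations}, Lecture Notes in Math. \textbf{933},
Springer, 1982.

\bibitem[Ga]{Ga} R.~M.~Gade,
\emph{The $U_q(\widehat{sl}(2/1))_1$-module $V(\Lambda_2)$ and a corner
transfer matrix at $q=0$}, Nuclear Phys. B \textbf{659} (2003).

\bibitem[Go]{Go} M.~Gorelik,
\emph{Weyl denominator identity for affine Lie superalgebras with non-zero
dual Coxeter number}, J. Algebra \textbf{337} (2011).

\bibitem[GK]{GK} M.~Gorelik and V.~G.~Kac,
\emph{Characters of (relatively) integrable modules over affine Lie
superalgebras}, Jpn. J. Math. \textbf{10} (2015).

\bibitem[GS]{GS} M.~Gorelik and V.~Serganova,
\emph{Integrable modules over affine Lie superalgebras
$\mathfrak{sl}(1|n)^{(1)}$}, Comm. Math. Phys. \textbf{364} (2018).

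\bibitem[H]{H} K.~Hasegawa,
\emph{Spin module versions of Weyl's reciprocity theorem for classical
Kac--Moody Lie algebras}, Publ. RIMS \textbf{25} (1989).

\bibitem[JMMO]{JMMO} M.~Jimbo, K.~C.~Misra, T.~Miwa and M.~Okado,
\emph{Combinatorics of representations of
$U_q(\widehat{\mathfrak{sl}}(n))$ at $q=0$},
Comm. Math. Phys. \textbf{136} (1991).

\bibitem[JM]{JM} M.~Jimbo and T.~Miwa,
\emph{On a duality of branching rules for affine Lie algebras},
Adv. Stud. Pure Math. \textbf{6} (1985).

\bibitem[KW1]{KW1} V.~G.~Kac and M.~Wakimoto,
\emph{Integrable highest weight modules over affine superalgebras and number
theory}, Progr. Math. \textbf{123}, Birkh\"auser, 1994.

\bibitem[KW2]{KW2} V.~G.~Kac and M.~Wakimoto,
\emph{Integrable highest weight modules over affine superalgebras and
Appell's function}, Comm. Math. Phys. \textbf{215} (2001).

\bibitem[KMN]{KMN} S.-J.~Kang, M.~Kashiwara, K.~C.~Misra, T.~Miwa,
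T.~Nakashima and A.~Nakayashiki, \emph{Affine crystals and vertex models},
Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992).

\bibitem[KaL]{KaL} S.~Kato and S.~Loktev,
\emph{A Weyl module stratification of integrable representations},
Comm. Math. Phys. \textbf{368} (2019).

\bibitem[KL]{KL} M.~Konvalinka and A.~Lauve,
\emph{Skew Pieri rules for Hall--Littlewood functions},
J. Algebraic Combin. \textbf{38} (2013).

\bibitem[LS]{LS} C.~Lenart and A.~Schilling,
\emph{Crystal energy functions via the charge in types $A$ and $C$},
Math. Z. \textbf{273} (2013).

\bibitem[LiS]{LiS} A.~R.~Linshaw and B.~Song,
\emph{Cosets of free field algebras via arc spaces},
Int. Math. Res. Not. (2024).

\bibitem[M]{M} I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[NY]{NY} A.~Nakayashiki and Y.~Yamada,
\emph{Kostka polynomials and energy functions in solvable lattice models},
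Selecta Math. (N.S.) \textbf{3} (1997).

\bibitem[Sa]{Sa} Y.~B.~Sanderson,
\emph{On the connection between Macdonald polynomials and Demazure
characters}, J. Algebraic Combin. \textbf{11} (2000).

\bibitem[SS]{SS} A.~Schilling and M.~Shimozono,
\emph{Bosonic formula for level-restricted paths},
Adv. Stud. Pure Math. \textbf{28} (2000).

\bibitem[Se]{Se} V.~Serganova,
\emph{Kac--Moody superalgebras and integrability},
Progr. Math. \textbf{288}, Birkh\"auser, 2011.

\end{thebibliography}

\end{document}
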